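\documentclass[leqno,12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\T}{\mathbb T}
\newcommand{\Q}{{\bf Q}}
\newcommand{\EQ}{E_{\bf Q}}
\newcommand{\q}{\mathbb Q^e}
\newcommand{\Se}{\mathbb S^e}
\newcommand{\pa}[1]{\overleftarrow{#1}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cM}{\mathcal M}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\ee}{\mathrm e}
\newcommand{\ind}{{\bf 1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\nmin}{\nu_{min}}
\newcommand{\nmax}{\nu_{max}}

\begin{document}

\begin{center}
{\Large\bf Rate functions and sharp slowdown estimates for random\\[4pt] walks in random environment on a Galton--Watson tree}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
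\end{center}

\bigskip

\begin{quote}\small
{\slshape\bfseries Summary.} Let $\tau_n$ be the time at which a random walk in random environment on a Galton--Watson tree, with speed $v>0$, first reaches generation $n$. Aid\'ekon proved quenched and annealed large deviation principles for $\tau_n/n$. He left open when the two rate functions agree, what the exponent of the stretched exponential slowdown is, and what happens in the critical case. We show that the rate functions always agree near $1/v$, and that the set where they agree need not be an interval. We compute the slowdown exponent and, under a mild condition, the logarithm of the slowdown probability up to a constant factor. In the critical case we obtain the scale $n/(\ln n)^2$ with the exact constant. All the slowdown estimates are both annealed and quenched.
\end{quote}

\section{Introduction}

Let $\T$ be a Galton--Watson tree with root $e$, whose offspring law $(q_k)$ has $q_0=0$ and mean $m\in(1,\infty)$. The support of this law has minimum $\nmin$ and supremum $\nmax\le\infty$. A vertex $x$ has generation $|x|$, parent $\pa x$ and children $x_1,\dots,x_{\nu(x)}$, and $y\le x$ means that $y$ lies on the path from $e$ to $x$. The vertices carry i.i.d.\ marks $A(x)$, independent of the tree and distributed as a variable $A$ with
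$$0<i:=\mathrm{ess\,inf}\,A\le s:=\mathrm{ess\,sup}\,A<\infty .$$
With $\Sigma(x):=\sum_jA(x_j)$, the walk $(X_n)$ has transition probabilities
$$\omega(x,x_j)=\frac{A(x_j)}{1+\Sigma(x)},\qquad \omega(x,\pa x)=\frac1{1+\Sigma(x)},$$
and it is reflected at an extra vertex $\pa e\notin\T$. We write $\Q$ for the law of the marked tree, $P^x_\omega$ for the quenched law of the walk started at $x$, and $\q:=\int P^e_\omega\,d\Q$. Let $T_x$ and $\tau_n$ be the hitting times of $x$ and of generation $n$, and put
$$\Se:=\q(\,\cdot\mid T_{\pa e}=\infty),\qquad \beta(x):=P^x_\omega(T_{\pa x}=\infty),\qquad p:=i\,\nmin .$$
As in \cite{aid10}, we assume throughout that
$$\inf_{t\in[0,1]}\EQ[A^t]>\frac1m,\qquad \Lambda:=Leb\{t\in\mathbb R:\ q_1\EQ[A^t]\le1\}>1 .$$
The walk is then transient \cite{lp92}, so that $\beta>0$ a.s., and $\tau_n/n\to1/v$ a.s.\ for a constant $v>0$ \cite{aid08}. For $b\ge1$, let
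$$F_n(b):=\begin{cases}\{\tau_n\le bn,\ \tau_n<T_{\pa e}\}&\text{if }b\le1/v,\\ \{\tau_n\ge bn,\ \tau_n<T_{\pa e}\}&\text{if }b>1/v.\end{cases}$$
For $a>1/v$, let $L_n(a):=-\ln\Se(\tau_n>an)$. The following results are in Sections 1 and 3 of \cite{aid10}.

\medskip
\noindent{\bf Theorem A (Aid\'ekon \cite{aid10}).} {\it
{\rm(a)} The annealed and quenched rate functions $I_a\le I_q$ of $\tau_n/n$ are continuous on $[1,\infty)$, vanish at $1/v$, and satisfy
$$\tfrac1n\ln\q(F_n(b))\to-I_a(b),\qquad \tfrac1n\ln P^e_\omega(F_n(b))\to-I_q(b)\quad a.s.$$
They vanish on $[1/v,\infty)$ if and only if $p\le1$.

{\rm(b)} Let $\psi(\theta):=\ln\EQ[\sum_j\omega(e,e_j)^\theta]$. Then $I_a(1)=I_q(1)$ if and only if $\psi'(1)\le\psi(1)$.

{\rm(c)} Let $p<1$ and $a>1/v$. If $\nmin\ge2$ or $s<1$, then $n^{d_2}<L_n(a)<n^{d_1}$ for large $n$, with some $d_1,d_2\in(0,1)$. If $\nmin=1$ and $s>1$, then $L_n(a)\sim(\Lambda-1)\ln n$.}
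\medskip

Three questions are left open in \cite{aid10}: where $I_a$ and $I_q$ coincide, what the best $d_1,d_2$ are and whether they are equal, and what happens when $p=1$. We begin with the first. For $\theta>0$, define
$$\Psi_b(\theta):=\lim_{n\to\infty}\frac1n\ln\EQ\Big[\sum_{|x|=n}P^e_\omega\big(F_n(b),X_{\tau_n}=x\big)^\theta\Big].$$
The limit exists and is convex in $\theta$ (see Section 3), and $\Psi_1=\psi$.

\begin{theorem}\label{t:rate}
{\bf (Equality of the rate functions)}

{\rm(i)} For $b\ge1$, we have $I_a(b)=-\Psi_b(1)$ and $I_q(b)=-\min_{0<\theta\le1}\Psi_b(\theta)/\theta$. Hence $I_a(b)=I_q(b)$ if and only if $\Psi_b'(1-)\le\Psi_b(1)$.

{\rm(ii)} There is $h_*>0$, given by \eqref{hstar}, such that $I_a(b)=I_q(b)$ whenever $I_a(b)<h_*$. In particular, $I_a=I_q$ on a neighbourhood of $1/v$.

{\rm(iii)} On the binary tree, there is a two-valued $A$ for which $I_a(1)=I_q(1)$, but $I_a(b)<I_q(b)$ for some $b\in(1,1/v)$. Thus $\{I_a=I_q\}$ need not be an interval.
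\end{theorem}

Part (i) is a dual form of the variational formulas in \cite{aid10}, and it is our tool for (ii). For constant $A$, the rate functions agree everywhere by Dembo, Gantert, Peres and Zeitouni \cite{dgpz}. Part (ii) is a tree analogue of a theorem of Yilmaz \cite{yil} for ballistic walks in dimension at least four. By (iii), the test in Theorem A(b) does not decide equality on $[1,1/v]$.

We turn to the slowdown. When $p<1$, put
$$\gamma_0:=\frac{\ln\nmin}{\ln(1/p)},\qquad
\gamma_1:=\begin{cases}0&\text{if }s>1,\\[2pt] \dfrac{\ln\nmax}{\ln(s\,\nmax)}&\text{if }s<1,\ \nmax<\infty,\\[8pt] 1&\text{if }s<1,\ \nmax=\infty.\end{cases}$$
Note that $s\,\nmax\ge m\EQ[A]>1$. For $z\in\{i,s\}$, consider the condition
\begin{equation}\tag{$R_z$}
\int_0^1\ln^+\big|\ln\Q(|A-z|\le\eps)\big|\,d\eps<\infty .
\end{equation}
It holds if $z$ is an atom, and even if $\Q(|A-z|\le\eps)\ge\exp(-\exp(\eps^{-1/2}))$ for small $\eps$.

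\begin{theorem}\label{t:str}
{\bf (Stretched exponential case)} Let $p<1$ and $s\ne1$, and suppose that $\nmin\ge2$ or $s<1$. Put $\gamma:=\gamma_0+\gamma_1$, $d:=\gamma/(1+\gamma)$ and
$$\varphi(u):=u^d\ \text{ if }\nmin\ge2,\qquad \varphi(u):=u^d(\ln u)^{1-d}\ \text{ if }\nmin=1 .$$
Then $L_n(a)=n^{d+o(1)}$ for every $a>1/v$. Moreover, there are $c,C>0$, independent of $a$, such that for large $n$,
\begin{equation}\label{sharp}
c\,\varphi\big((a-1/v)n\big)\le L_n(a)\le C\,\varphi\big((a-1/v)n\big).
\end{equation}
The first inequality needs no further assumption. The second holds under the following two conditions.
\begin{itemize}
\item If $\nmin\ge2$, then $(R_i)$ holds.
\item If $s<1$, then either $\nmax<\infty$ and $(R_s)$ holds, or $\ln(1/q_k)=O(k\ln k)$ as $k\to\infty$.
\end{itemize}
\end{theorem}

So $d_1$ and $d_2$ can be taken arbitrarily close to each other. When $s>1$, the exponent is simply $d=\ln\nmin/\ln(1/i)$.

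\begin{theorem}\label{t:crit}
{\bf (Critical case)} Let $p=1$, $\nmin\ge2$ and $a>1/v$. Then $L_n(a)=o(n)$ and
$$\liminf_{n\to\infty}\frac{(\ln n)^2}{n}L_n(a)\ge\frac{\pi^2}8(\ln\nmin)^2\Big(a-\frac1v\Big).$$
Under $(R_i)$, the limit exists and equality holds.
\end{theorem}

Two boundary cases of the range $p\le1$ remain. In both, the exponent depends on the law of $A$ near $1$.

\begin{theorem}\label{t:one}
{\bf (Boundary cases)} Suppose that the limit
$$\kappa:=\lim_{\eps\to0}\frac{\ln^+|\ln\Q(|A-1|\le\eps)|}{\ln(1/\eps)}\in[0,\infty]$$
exists. If $p<1=s$, put $\gamma_1:=\max\big(\frac12,1-\frac{1+\gamma_0}{2+\kappa}\big)$ and $\gamma:=\gamma_0+\gamma_1$. If $i=\nmin=1$, put $\gamma:=(1+\kappa)/2$. In both cases $L_n(a)=n^{d+o(1)}$ for every $a>1/v$, where $d:=\gamma/(1+\gamma)$ (and $d:=1$ if $\gamma=\infty$).
\end{theorem}

\begin{theorem}\label{t:q}
{\bf (Quenched slowdown)} Theorems \ref{t:str}, \ref{t:crit} and \ref{t:one}, and the polynomial estimate of Theorem {\rm A(c)}, hold almost surely when $L_n(a)$ is replaced by $-\ln P^e_\omega(\tau_n>an\mid T_{\pa e}=\infty)$.
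\end{theorem}

On $\mathbb Z$, by contrast, the annealed and quenched slowdown probabilities have different orders; see Dembo, Peres and Zeitouni \cite{dpz} and Gantert and Zeitouni \cite{gz}. The scale and the constant $\pi^2/8$ of Theorem \ref{t:crit} have a quenched counterpart on $\mathbb Z$, due to Gantert and Zeitouni and to Pisztora and Povel \cite{pp}. For constant $A$, the subexponential regime was already studied in \cite[Section 6]{dgpz}, and the exponent $1/3$ for simple random walk goes back to Piau \cite{piau}. Our use of bad clusters is inspired by the islands of Vir\'ag \cite{vir}; see Heydenreich, M\"uller and Terveer \cite{hmt} for the sharp decay of return probabilities of simple random walk on Galton--Watson trees.

We do not determine whether $L_n(a)/\varphi(n)$ converges, or whether $(R_i)$ and $(R_s)$ are necessary. The criterion of Theorem \ref{t:rate}(i) is exact, but we have no closed form for $\Psi_b$ when $b>1$.

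Section 2 bounds the tail of the first regeneration time, mainly through Faber--Krahn inequalities. Theorem \ref{t:rate} is proved in Section 3. Section 4 constructs the optimal traps and proves Theorems \ref{t:str}--\ref{t:q}. The constants $c,C>0$ may change from line to line. They depend only on the model and on auxiliary parameters that have been fixed.

\section{Tail of the first regeneration time}

Let $\Gamma_1<\Gamma_2<\cdots$ be the times $k>0$ such that $k=\tau_{|X_k|}$ and the walk never visits the parent of $X_k$ after time $k$. Put $\Gamma_0:=0$.

\medskip
\noindent{\bf Fact A} (\cite[Section 4]{dgpz}; \cite[Facts A and B]{aid10}). {\it Under $\Se$, the increments of $(\Gamma_j,|X_{\Gamma_j}|)_{j\ge0}$ are i.i.d., $|X_{\Gamma_1}|$ has an exponential moment, and $v=E_{\Se}[|X_{\Gamma_1}|]/E_{\Se}[\Gamma_1]$.}
\medskip

\noindent In \cite{aid10} it is also required that $\nu(X_k)\ge2$. Dropping this requirement can only decrease $|X_{\Gamma_1}|$.

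\begin{proposition}\label{p:tail}
The following bounds hold for large $u$.

{\rm(i)} In the setting of Theorem \ref{t:str}, $\Se(\Gamma_1>u)\le\ee^{-c\varphi(u)}$.

{\rm(ii)} In the setting of Theorem \ref{t:one}, $\Se(\Gamma_1>u)\le\exp(-u^{d'})$ for each $d'\in(0,d)$.

{\rm(iii)} In the setting of Theorem \ref{t:crit}, $\Se(\Gamma_1>u)\le\exp(-\sigma u/(\ln u)^2)$ for each $\sigma<\frac{\pi^2}8(\ln\nmin)^2$.
\end{proposition}

Let $B_K:=\{x\in\T:|x|<K\}$. By Fact A, for all integers $u,K\ge1$,
\begin{equation}\label{basic}
\Se(\Gamma_1>u)\le C\ee^{-cK}+C\,\q(X_0,\dots,X_u\in B_K).
\end{equation}

\subsection{Reduction to small sets}

The edge $(\pa x,x)$ has conductance $\cC(x):=\prod_{e<y\le x}A(y)$, and $\cM(x):=\cC(x)(1+\Sigma(x))$ is a reversible measure. Let $f$ be a finitely supported function on $\T$, extended by $f(\pa e)=0$. Put $\nabla f(x):=f(x)-f(\pa x)$ and
$$\|f\|^2:=\sum_x\cC(x)f(x)^2,\qquad \|f\|_\cM^2:=\sum_x\cM(x)f(x)^2,\qquad \cE(f):=\|\nabla f\|^2 .$$
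The inequality $(y+z)^2\le2y^2+2z^2$ gives
\begin{equation}\label{norms}
\cE(f)\le2\|f\|_\cM^2,\qquad \|f\|^2\le\|f\|_\cM^2\le3\|f\|^2+2\cE(f).
\end{equation}
For a finite set $S\subset\T$, let $\lambda(S)$ be the minimum of $\cE(f)/\|f\|_\cM^2$ over nonzero $f$ supported in $S$. The transition operator killed outside $S$ is self-adjoint in $\ell^2(\cM)$, with norm $1-\lambda(S)$. Since $\cM(e)\ge1$,
\begin{equation}\label{heat}
P^e_\omega(X_0,\dots,X_u\in S)\le\cM(S)^{1/2}(1-\lambda(S))^u .
\end{equation}

For $\phi:\T\to[0,1)$, define
$$V_\phi(x):=\sum_jA(x_j)\phi(x_j)-\frac{\phi(x)}{1-\phi(x)} .$$
We have $(\nabla f(x))^2\ge\phi(x)f(\pa x)^2-\frac{\phi(x)}{1-\phi(x)}f(x)^2$. Summing against $\cC$ gives the classical ground state form of Hardy's inequality,
\begin{equation}\label{hardy}
\cE(f)\ge\sum_x\cC(x)V_\phi(x)f(x)^2 .
\end{equation}

Let $\xi(x):=\sum_jA(x_j)\beta(x_j)$. The Markov property gives $\xi=\beta/(1-\beta)$. Given $\mu\in(0,1)$, call $x$ \emph{bad} if $\xi(x)<\mu(1+\Sigma(x))$, and \emph{good} otherwise.

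\begin{lemma}\label{l:cluster}
There are $\mu\in(0,1)$ and $z>1$ such that, for every $k$, the root belongs to a connected set of at least $k$ bad vertices with probability at most $z^{-k}$.
\end{lemma}

\noindent{\it Proof.} Let $S$ range over the finite connected sets containing $e$, and let $\partial S$ be the set of children of vertices of $S$ that are not in $S$. Let $G(y):=\sum_kq_ky^k$. Choose $z>1$ with $z^2q_1<1$, and then $y\in(0,1)$ with $\delta:=y-z^2G(y)>0$. The expectation $Y_h$ of $\sum_{S\subset B_h}z^{2|S|}\delta^{|\partial S|}$ satisfies $Y_0=0$ and $Y_{h+1}=z^2G(\delta+Y_h)$. By induction, $Y_h\le y-\delta<1$.

A bad vertex satisfies $\sum_j\beta(x_j)\le\mu'\nu(x)$, where $\mu':=\mu(1+s)/i$. So if all of $S$ is bad, then
$$\sum_{x\in\partial S}\beta(x)\le\mu'(|S|+|\partial S|).$$
Given the offspring numbers on $S$, the variables $\beta(x)$, $x\in\partial S$, are i.i.d.\ copies of $\beta(e)$. Choose $\theta$ with $\EQ[\ee^{-\theta\beta(e)}]\le\delta/z$, and then $\mu$ with $\ee^{\theta\mu'}\le z$. By Chernoff's bound, the conditional probability that $S$ is bad is at most $z^{|S|}\delta^{|\partial S|}$. Hence $\EQ[\sum_Sz^{|S|}\ind_{\{S\text{ is bad}\}}]\le1$, and the lemma follows. $\Box$

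\begin{lemma}\label{l:red}
There is $C_0\ge1$ with the following property. Let $K,t\ge1$. Suppose that, outside an event of probability at most $\ee^{-K}$, we have $\|f\|^2\le t\,\cE(f)$ for every $f$ supported in a connected subset of $B_K$ with at most $C_0K$ vertices. Then $\Se(\Gamma_1>u)\le C\ee^{-cK}$ for all $u\ge CKt$.
\end{lemma}

\noindent{\it Proof.} Whether $x$ is bad depends only on the subtree below $x$, and $\EQ[|B_K|]\le Cm^K$. Also $\EQ[\cM(B_K)]\le \ee^{CK}$. By Lemma \ref{l:cluster} and Markov's inequality, we can choose $C_0$ so that, with probability at least $1-C\ee^{-K}$, we have $\cM(B_K)\le\ee^{C_0K}$ and each component of the set of bad vertices in $B_K$ has at most $C_0K$ vertices. We work on this event and on the event of the hypothesis.

Let $f$ be supported in $B_K$, and let $g$ be its restriction to the good vertices. For $\phi=\beta/2$, we have $V_\phi=\xi^2/(2(2+\xi))$. This is nonnegative everywhere and at least $\mu^2(1+\Sigma)/6$ at good vertices. By \eqref{hardy}, $\|g\|_\cM^2\le C\cE(f)$, and then $\cE(f-g)\le C\cE(f)$ by \eqref{norms}.

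Distinct bad components $S$ are not adjacent, so
$$\|f-g\|^2=\sum_S\|f\ind_S\|^2\le t\sum_S\cE(f\ind_S)=t\,\cE(f-g).$$
Using \eqref{norms} again, we get $\lambda(B_K)\ge c/t$. The lemma follows from \eqref{heat} and \eqref{basic}. $\Box$

\subsection{The case $p<1$, $s\ne1$}

Let $S$ be a finite connected set and $k\ge1$ a real number. Put $S_x:=\{y\in S:y\ge x\}$ and
$$S':=\{x\in S:|S_x|>k\},\qquad S'':=\{x\in S:x_1,\dots,x_{\nmin}\in S'\}\subset S'.$$
Let $w(k):=k^{1/\gamma_0}$ if $\nmin\ge2$, and $w(k):=p^{-k}$ if $\nmin=1$. The next lemma is deterministic and holds for every $s$.

\begin{lemma}\label{l:fk}
If $p<1$ and $f$ is supported in $S$, then $\|f\ind_{S\setminus S''}\|^2\le Cw(k)\cE(f)$.
\end{lemma}

\noindent{\it Proof.} Define $\hat\beta:=1$ outside $S$ and, recursively on $S$,
\begin{equation}\label{hatb}
\frac{\hat\beta(x)}{1-\hat\beta(x)}=i\sum_{j\le\nmin}\hat\beta(x_j).
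\end{equation}
Equivalently, $1/\hat\beta(x)=1+p^{-1}\mathrm{HM}(1/\hat\beta(x_j))$, where HM is the harmonic mean over $j\le\nmin$. We claim that $\hat\beta\ge c/w(k)$ outside $S'$.

If $\nmin=1$, iteration gives $1/\hat\beta(x)\le p^{-|S_x|}/(1-p)$ on $S$. If $\nmin\ge2$, put $\alpha:=1/\gamma_0$, so that $\nmin^{-\alpha}=p$. Let $Z:=1$ outside $S$ and $Z(x):=\sum_{j\le\nmin}Z(x_j)$ on $S$. Then $Z(x)\le\nmin|S_x|$ on $S$. We show by induction from the leaves that $1/\hat\beta\le(Z^\alpha-p)/(1-p)$; this is an equality outside $S$. The harmonic mean is superadditive and at most the geometric mean. Hence
$$\mathrm{HM}(Z(x_j)^\alpha-p)\le\mathrm{HM}(Z(x_j)^\alpha)-p\le(Z(x)/\nmin)^\alpha-p=p(Z(x)^\alpha-1).$$
So $1/\hat\beta(x)\le1+(Z(x)^\alpha-1)/(1-p)$, which completes the induction and proves the claim.

By the claim and \eqref{hatb}, $\hat\beta\ge\eta:=c/w(k)$ on $S\setminus S''$, for a smaller $c$. Take $\phi:=(\hat\beta-\eta)^+$ and $x\in S$. If $\hat\beta(x)<\eta$, then $V_\phi(x)\ge0$. Otherwise,
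$$\sum_jA(x_j)\phi(x_j)\ge\frac{\hat\beta(x)}{1-\hat\beta(x)}-p\eta,\qquad \frac{\phi(x)}{1-\phi(x)}\le\frac{\hat\beta(x)}{1-\hat\beta(x)}-\eta,$$
so that $V_\phi(x)\ge(1-p)\eta$. Now apply \eqref{hardy}. $\Box$

\medskip
\noindent{\it Proof of Proposition \ref{p:tail}(i).} Let $f$ be supported in a connected set $S$ with $|S|\le C_0K$. If $s>1$, take $k=C_0K$. Then $S'$ is empty, and the hypothesis of Lemma \ref{l:red} holds with $t=CK^{1/\gamma}$.

Suppose that $s<1$. Let $k\le K$ and $N:=C_0K/k$. Each generation contains at most $N$ vertices of $S'$. Let $U_jg(x)$ be the value of $g$ at the $j$-th ancestor of $x$, or $0$ if $j>|x|$. Then
$$f=\sum_{j\ge0}U_j\nabla f,\qquad \|\ind_{S'}U_jg\|^2\le s^j\min(\nmax^j,N)\,\|g\|^2 .$$
Since $s<1<s\,\nmax$, the triangle inequality gives
$$\|f\ind_{S'}\|\le\cE(f)^{1/2}\sum_{j\ge0}\big(s^j\min(\nmax^j,N)\big)^{1/2}\le CN^{1/(2\gamma_1)}\cE(f)^{1/2}.$$
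Together with Lemma \ref{l:fk}, this shows that we may take $t=C(w(k)+(K/k)^{1/\gamma_1})$. If $\nmin\ge2$, the choice $k=K^{\gamma_0/\gamma}$ gives $t=CK^{1/\gamma}$. If $\nmin=1$, the choice $k=c\ln K$, with $c$ small, gives $t=C(K/\ln K)^{1/\gamma}$.

In all cases, Lemma \ref{l:red} applies with $K=\lfloor c\varphi(u)\rfloor$ and $c$ small. $\Box$

\subsection{The cases $p<1=s$ and $i=\nmin=1$}

\noindent{\it Proof of Proposition \ref{p:tail}(ii).} Fix $\delta>0$. By Lemma \ref{l:red}, it suffices to verify its hypothesis for large $K$ with $t=CK^{1/\gamma+2\delta}$.

Let $\ell:=\min(K,\lceil K^{\delta+1/(1+\kappa)}\rceil)$. We claim that, with probability at least $1-\ee^{-K}$,
\begin{equation}\label{drift}
|\ln(\cC(x)/\cC(y))|\ge\ln K\quad\text{for all $y\le x$ in $B_K$ with }|x|-|y|=\ell .
\end{equation}
This is vacuous if $\ell=K$, so we may suppose that $\kappa>0$. All the logarithms of the marks have the same sign. If \eqref{drift} fails for a given pair, at least half of the $\ell$ marks involved therefore lie within $4(\ln K)/\ell$ of $1$. By the definition of $\kappa$, this has probability at most $\exp(-K^{1+\delta'})$ for some $\delta'>0$. The expected number of pairs is at most $Cm^K$, which proves the claim. From now on, assume \eqref{drift}, and let $f$ be supported in a connected set $S\subset B_K$ with $|S|\le C_0K$.

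Suppose that $i=\nmin=1$. Let $Dg(x):=g(x_1)$. Since $A\ge1$, we have $\|Dg\|\le\|g\|$, and \eqref{drift} gives $\|D^\ell f\|\le K^{-1/2}\|f\|$. From $f=D^\ell f-\sum_{j=1}^\ell D^j\nabla f$, we get $\|f\|^2\le4\ell^2\cE(f)$ for $K\ge4$, as required.

Suppose that $p<1=s$. Conductances are now nonincreasing along rays. By Cauchy--Schwarz and \eqref{drift}, for $x\in S$,
\begin{equation}\label{res}
\cC(x)f(x)^2\le\cE(f)\sum_{y\le x}\frac{\cC(x)}{\cC(y)}\le(\ell+1)\cE(f).
\end{equation}
If $\nmin=1$, then $1/\gamma=1+1/(1+\kappa)$, and summing \eqref{res} over $S$ finishes the proof.

Let $\nmin\ge2$, $k:=K^{\gamma_0/\gamma}$ and $N:=C_0K^{\gamma_1/\gamma}$. The tree $S'$ has at most $N$ leaves, and the vertices of $S''$ are branch points of $S'$. So $|S''|\le N$. For $x\in S''$, consider the $2\lceil N\rceil$ nearest ancestors of $x$. Either one of them, $y$, is outside $S$ and has $f(y)=0$, or at least $N$ of them belong to $S\setminus S''$. In the second case, Lemma \ref{l:fk} provides one, $y$, with $\cC(y)f(y)^2\le Cw(k)\cE(f)/N$. In both cases $\cC(x)(f(x)-f(y))^2\le4N\cE(f)$, whence
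$$\cC(x)f(x)^2\le C(N+w(k)/N)\cE(f).$$
Sum either this bound or \eqref{res} over $S''$, and use Lemma \ref{l:fk} on $S\setminus S''$. This gives
$$\|f\|^2\le C\big(K^{1/\gamma}+N\min(N,\ell)\big)\cE(f).$$
If $\gamma_1=1/2$, then $N^2\le CK^{1/\gamma}$. Otherwise $(1-\gamma_1)/\gamma=1/(1+\kappa)$, and $N\ell\le CK^{1/\gamma+\delta}$. $\Box$

\subsection{The case $p=1$, $\nmin\ge2$}

The prefactor in \eqref{heat} is too large here, so we construct a supersolution instead.

\medskip
\noindent{\it Proof of Proposition \ref{p:tail}(iii).} We have $\Sigma\ge1$ everywhere and $\EQ[\Sigma(e)]>1$. Fix $\eps>0$ such that $q:=\Q(\Sigma(e)\ge1+\eps)>0$, and call $x$ \emph{strong} if $\Sigma(x)\ge1+\eps$. Fix $\delta\in(0,1/2)$ and put
$$K:=\lfloor u(\ln u)^{-3/2}\rfloor,\quad h:=\Big\lceil\frac{\ln u}{\ln\nmin}\Big\rceil,\quad H:=\lceil(1+\delta)h\rceil,\quad \theta:=\frac{\pi/2-2\delta}H .$$
The function $\chi(r):=\theta\cot(\delta+\theta\min(r,H))$ takes values in $[\theta\tan\delta,\theta\cot\delta]$. On $[0,H]$ it solves $-\chi'=\theta^2+\chi^2$. So for integers $r\ge0$,
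\begin{equation}\label{ric}
\chi(r)-\chi(r+1)\ge(\theta^2+\chi(r+1)^2)\ind_{\{r<H\}} .
\end{equation}

From each $x$, run an auxiliary path that moves at each step to a uniformly chosen one of the first $\nmin$ children. At each strong vertex that it visits, including $x$, the path is killed with probability $\rho:=\min(1,\frac\eps2\tan^2\delta)$. Let $\zeta_x$ be its number of steps, and let $\hat P,\hat E$ refer to this auxiliary randomness.

The probability $\hat P(\zeta_x\ge H)$ is at most the average of $\hat P(\zeta_y\ge H-h)$ over the $\nmin^h\ge u$ vertices $y$ that the path can reach in $h$ steps. Under $\Q$, these variables are i.i.d.\ with mean $(1-\rho q)^{H-h}$. By Hoeffding's inequality and a union bound, outside an event of probability $Cm^K\ee^{-2u/\ln u}$,
\begin{equation}\label{kill}
\max_{|x|\le K}\hat P(\zeta_x\ge H)\le(1-\rho q)^{H-h}+(\ln u)^{-1/2}=o(1).
\end{equation}

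Assume \eqref{kill}, and define
$$\phi(x):=\hat E[\chi(\zeta_x)],\qquad \tilde\phi(x):=\frac1{\nmin}\sum_{j\le\nmin}\hat E[\chi(\zeta_{x_j}+1)] .$$
Recall that $i=1/\nmin$. By \eqref{ric}, \eqref{kill} and Jensen's inequality, uniformly on $B_K$,
\begin{align*}
\sum_jA(x_j)\phi(x_j)&\ge i\sum_{j\le\nmin}\phi(x_j)+(\Sigma(x)-1)\theta\tan\delta\\
&\ge\tilde\phi(x)+\tilde\phi(x)^2+(1-o(1))\theta^2+(\Sigma(x)-1)\theta\tan\delta .
\end{align*}
Also $\phi/(1-\phi)=\phi+\phi^2+O(\theta^3)$. If $x$ is not strong, then $\phi(x)=\tilde\phi(x)$, so
$$V_\phi(x)\ge(1-o(1))\theta^2+(\Sigma(x)-1)\theta\tan\delta .$$
If $x$ is strong, then $\phi(x)\le\tilde\phi(x)+\rho\theta\cot\delta$, so $V_\phi(x)\ge\frac12(\Sigma(x)-1)\theta\tan\delta-O(\theta^2)$. Since $\theta\to0$, in both cases $V_\phi\ge\lambda(1+\Sigma)$ on $B_K$, with $\lambda=(1-o(1))\theta^2/2$.

The function $U(x):=\prod_{e\le y\le x}(1-\phi(y))$, with $U(\pa e):=1$, satisfies
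$$\sum_y\omega(x,y)U(y)=\Big(1-\frac{V_\phi(x)}{1+\Sigma(x)}\Big)U(x)\le(1-\lambda)U(x),\qquad x\in B_K .$$
Consequently,
$$P^e_\omega(X_0,\dots,X_u\in B_K)\le\frac{(1-\lambda)^u}{\min_{B_K}U}\le\ee^{-\lambda u+CK\theta}.$$
Since $K\theta=o(u\theta^2)$ and $u\theta^2=o(K)$, inequality \eqref{basic} gives $\Se(\Gamma_1>u)\le\exp(-(1-o(1))u\theta^2/2)$. It remains to take $\delta$ small. $\Box$

\section{Comparison of the rate functions}

\subsection{Proof of Theorem \ref{t:rate}(i)}

For $|x|=n$, put $W_n(x):=P^e_\omega(F_n(b),X_{\tau_n}=x)$, which is positive for $n\ge2$. Let $\psi_n(\theta):=\ln\EQ[\sum_{|x|=n}W_n(x)^\theta]$. If $y\ge x$ and $|y|=n+k$, the Markov property gives
\begin{equation}\label{super}
W_{n+k}(y)\ge W_n(x)W^x_k(y),
\end{equation}
where $W^x_k$ is computed in the subtree rooted at $x$. These subtrees are i.i.d.\ and independent of $W_n$. So $\psi_n(\theta)$ is superadditive in $n$, and $\Psi_b=\lim\psi_n/n=\sup\psi_n/n$ exists and is convex. By Theorem A(a), $I_a(b)=-\Psi_b(1)$.

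For $\theta\le1$, we have $P^e_\omega(F_n(b))^\theta\le\sum_xW_n(x)^\theta$. Markov's inequality and the Borel--Cantelli lemma give $-I_q(b)\le\Psi_b(\theta)/\theta$.

Conversely, fix $k\ge2$. By \eqref{super}, $P^e_\omega(F_{Nk}(b))$ is at least the total weight of generation $N$ in the multiplicative cascade generated by $(W_k(x))_{|x|=k}$. This cascade never dies out. Biggins' theorem \cite{big} says that, if $\psi_k(\theta)>\theta\psi_k'(\theta)$, then the number of its individuals in generation $N$ with weight at least $\ee^{N\psi_k'(\theta)}$ is a.s.\ $\exp(N(\psi_k(\theta)-\theta\psi_k'(\theta))+o(N))$. For such $\theta$,
$$-kI_q(b)\ge\psi_k(\theta)+(1-\theta)\psi_k'(\theta).$$
Since $\psi_k(0+)=k\ln m>0$, the function $\psi_k(\theta)/\theta$ has a smallest minimizer $\theta_k$ on $(0,1]$. Letting $\theta\uparrow\theta_k$ gives $-kI_q(b)\ge\psi_k(\theta_k)/\theta_k$.

The sets $\{\theta\in(0,1]:\psi_k(\theta)\le-k\theta I_q(b)\}$ are therefore nonempty and compact. They decrease along $k=2,4,8,\dots$, and a point of their intersection satisfies $\Psi_b(\theta)/\theta\le-I_q(b)$. This proves the formula for $I_q$.

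Finally, the convex function $\Psi_b(\theta)-\theta\Psi_b(1)$ vanishes at $1$. It is nonnegative on $(0,1]$ exactly when its left derivative at $1$ is nonpositive. $\Box$

\subsection{Proof of Theorem \ref{t:rate}(ii)}

For $|x|=n$, let $\cH_n(x):=P^e_\omega(\tau_n=T_x<T_{\pa e})$. For $y\ne e$, put
$$r(y):=\frac{A(y)}{A(y)+\sum_{y'}A(y')\beta(y')},\qquad R(\theta):=\ln\EQ\Big[\sum_jr(e_j)^\theta\Big],$$
where $y'$ ranges over the siblings of $y$.

\begin{lemma}\label{l:harm}
We have $\EQ[\sum_{|x|=n}\cH_n(x)^\theta]\le\ee^{nR(\theta)}$, and $R(\theta)<0$ for large $\theta$.
\end{lemma}

\noindent{\it Proof.} At each visit to $\pa y$, the walk moves to $y$ with probability $\omega(\pa y,y)$. It leaves for ever through a sibling of $y$ with probability $\sum_{y'}\omega(\pa y,y')\beta(y')$. So $P^{\pa y}_\omega(T_y<\infty)\le r(y)$, and $\cH_n(x)\le\prod_{e<y\le x}r(y)$. Since $r(e_j)$ is independent of the environment below $e_j$, the bound follows by induction on $n$. By dominated convergence, $\ee^{R(\theta)}\to q_1<1$ as $\theta\to\infty$. $\Box$

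\medskip
Define
\begin{equation}\label{hstar}
h_*:=\sup_{\theta>1}\frac{-R(\theta)}\theta>0 .
\end{equation}
Since $W_n\le\cH_n$, we have $\Psi_b\le R$. If $I_a(b)<h_*$, it follows that $\Psi_b(\theta)<\theta\Psi_b(1)$ for some $\theta>1$. By convexity, $\Psi_b'(1-)<\Psi_b(1)$, and part (i) applies. The last assertion follows because $I_a$ is continuous and vanishes at $1/v$. $\Box$

\subsection{Proof of Theorem \ref{t:rate}(iii)}

The idea is that a rare large mark gives the walk many attempts at the next edge, but only if the walk has time to use them.

Take $q_2=1$ and $\eps>0$ small. Let $A=M$ with probability $\delta:=\eps^{3/2}$, and $A=\eps$ otherwise. Choose $t_0\in(0,1)$ with $(1-\delta)\eps^{t_0}>1/2$, and then $M\ge1/\eps$ with $\delta M^{t_0}>1/2$. The standing assumptions then hold. The constants below depend neither on $\eps$ nor on $M$.

\smallskip
{\it Equality at $1$.} The variable $Y:=\omega(e,e_1)\le1$ equals $y_0:=\eps/(1+2\eps)$ with probability $(1-\delta)^2$. So $\EQ[Y]=y_0(1+O(\eps^{1/2}))$ and $\EQ[Y\ln Y]\le(1-\delta)^2y_0\ln y_0$. As $\eps\to0$,
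$$\psi'(1)-\psi(1)=\frac{\EQ[Y\ln Y]}{\EQ[Y]}-\ln(2\EQ[Y])\le-\ln2+o(1).$$
Hence $I_a(1)=I_q(1)$ by Theorem A(b).

\smallskip
{\it Quenched bound at $b=1/\eps$.} Let $z:=1-2\eps$ and $g(y):=E^{\pa y}_\omega[z^{T_y}]\le1$. If $A(y)=\eps$, then $g(y)\le\omega(\pa y,y)/(1-z)\le1/2$. If $|y|\ge2$ and $y'$ is the sibling of $y$, conditioning on the first step gives
$$(1+A(y)+A(y'))g(y)\le A(y)+g(\pa y)g(y)+A(y')g(y).$$
So $g(y)\le2\eps$ when $A(y)=A(\pa y)=\eps$.

The probability that some path from the root to generation $n$ carries at least $n/20$ marks equal to $M$ is at most $4^n\delta^{n/20}$. This is summable for small $\eps$. So almost surely, for large $n$,
$$P^e_\omega(\tau_n\le bn)\le z^{-bn}\sum_{|x|=n}\ \prod_{e<y\le x}g(y)\le C^n(2\eps)^{0.9n-1}.$$
For small $\eps$, this shows that $b<1/v$ and $I_q(b)\ge0.9\ln(1/\eps)-C$.

\smallskip
{\it Annealed bound at $b=1/\eps$.} Fix a ray $(x^j)_{j\ge0}$ from $e$, and let $n$ be even. With probability $(\delta(1-\delta)^3)^{n/2}$, the following holds for each $j<n/2$: the vertex $x^{2j+1}$ has mark $M$, and its sibling and both its children have mark $\eps$.

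On this event, the steps from $x^{2j}$ to $x^{2j+1}$ and back each have probability at least $\ee^{-2\eps}$. The step from $x^{2j+1}$ to $x^{2j+2}$ has probability at least $\eps\ee^{-2\eps}$. So the walk goes from $x^{2j}$ to $x^{2j+2}$ along the ray, in at most $2/\eps$ steps, with probability at least $\sum_{1\le l\le1/\eps}\eps\ee^{-4\eps l}\ge c$. Therefore $\q(F_n(b))\ge(c\delta)^{n/2}$, and $I_a(b)\le\frac34\ln(1/\eps)+C$. For small $\eps$, we obtain $I_a(b)<I_q(b)$. $\Box$

\section{The subexponential regime}

\subsection{Upper bounds on the slowdown probability}

The lower bounds on $L_n(a)$ in Theorems \ref{t:str}--\ref{t:one} follow from Proposition \ref{p:tail} and the next lemma, whose proof is a standard truncation.

\begin{lemma}
Let $\Phi(u)=cu^\alpha(\ln u)^{\alpha'}$, where $0<\alpha<1$, or $\alpha=1$ and $\alpha'<0$. If $\Se(\Gamma_1>u)\le\ee^{-\Phi(u)}$ for large $u$, then $\liminf_nL_n(a)/\Phi((a-1/v)n)\ge1$ for every $a>1/v$.
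\end{lemma}

\noindent{\it Proof.} Write $E$ for $E_{\Se}$. Fix a small $\delta>0$, and put
$$N:=\lceil(1+\delta)n/E[|X_{\Gamma_1}|]\rceil,\qquad u:=an-NE[\Gamma_1]\sim(a-(1+\delta)/v)n .$$
By Cram\'er's theorem, $\Se(|X_{\Gamma_N}|<n)\le\ee^{-cn}$. It remains to bound $\Se(\Gamma_N>an)$.

Let $\theta:=(1-\delta)\Phi(u)/u$. Since $\Phi(y)/y$ eventually decreases to $0$, we have $\theta\to0$, and $\theta y\le(1-\delta)\Phi(y)$ for $C\le y\le u$. So $E[\Gamma_1^2\ee^{\theta\Gamma_1};\Gamma_1\le u]$ stays bounded, and
$$E[\ee^{\theta\Gamma_1};\Gamma_1\le u]\le\exp(\theta E[\Gamma_1]+C\theta^2).$$
Distinguishing whether some increment exceeds $u$, we get
$$\Se(\Gamma_N>an)\le N\ee^{-\Phi(u)}+\ee^{-\theta u+CN\theta^2}=\ee^{-(1-\delta+o(1))\Phi(u)} .$$
Let $\delta\to0$. $\Box$

\subsection{Lower bounds: construction of traps}

An \emph{$(h,\lambda)$-trap} is a connected set $S$, with $e\in S\subset B_h$ and $\lambda(S)\le\lambda$, such that $P^e_\omega(X_{|x|}=x)\ge\ee^{-Ch}$ for all $x\in S$. The last condition is automatic when the degrees in $S$ are bounded by a constant. The \emph{cost} of an event is minus the logarithm of its $\Q$-probability.

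\begin{lemma}\label{l:trap}
Fix $a>1/v$ and $\delta>0$, and put $u:=\lceil(a-1/v+\delta)n\rceil$. Let $h=o(n)$. If an $(h,\lambda)$-trap exists on an event of cost at most $J$, then for large $n$,
$$L_n(a)\le J+Ch+u\,|\ln(1-\lambda)| .$$
\end{lemma}

\noindent{\it Proof.} Let $x$ maximize the positive principal eigenfunction of the walk killed outside $S$. From $x$, the walk stays in $S$ for $u$ steps with probability at least $(1-\lambda)^u$. Let the walk go straight to $x$, stay in $S$ for $u$ steps, and then move away from the root until it reaches generation $h$. Each of these last steps has probability at least $i/(1+i)$. So
$$\q(u<\tau_h<T_{\pa e})\ge\ee^{-J-Ch}(1-\lambda)^u .$$
The subtree entered at time $\tau_h$ is independent of the past, whence
$$\q(\tau_n>an,\,T_{\pa e}=\infty)\ge\q(u<\tau_h<T_{\pa e})\ \q\big(\tau_{n-h}\ge(1/v-\delta)n,\,T_{\pa e}=\infty\big).$$
The last factor tends to $\q(T_{\pa e}=\infty)$. $\Box$

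\medskip
For $z\in\{i,s\}$ and $j\ge0$, put
$$\eps_j(z):=\min\big\{\eps\ge0:\ \Q(|\ln(A/z)|\le\eps)\ge\exp(-(3/2)^j)\big\}.$$
This sequence decreases to $0$. It is summable under $(R_z)$, because $\sum_j\eps_j(z)=\int_0^\infty\#\{j:\eps_j(z)>\eps\}\,d\eps$.

Let $\nu\ge2$ with $q_\nu>0$. Consider the event that the first $k$ generations below a vertex $y$ form a $\nu$-ary tree, and that for $0\le j<k$ all marks at distance $k-j$ from $y$ satisfy $|\ln(A/z)|\le\eps_j(z)$. Its cost is at most $C\sum_j\nu^{k-j}(3/2)^j\le C\nu^k$. On this event, the sum of $\cC$ over the bottom generation is $\cC(y)(\nu z)^k\ee^{o(k)}$, and it is $\cC(y)(\nu z)^k\ee^{O(1)}$ under $(R_z)$. This provides two building blocks.

\smallskip
{\it Plugs.} Let $p<1$ and $\eta\le1/2$. An $\eta$-plug at $y$ is a block of depth $O(\ln(1/\eta))$ whose bottom conductances sum to at most $\eta\,\cC(y)$. If $\nmin\ge2$, take $\nu=\nmin$ and $z=i$. The cost is $O(\eta^{-g})$ for every $g>\gamma_0$, and for $g=\gamma_0$ under $(R_i)$. If $\nmin=1$, take instead a line of single children with marks at most $(1+i)/2$. The cost is then $O(\ln(1/\eta))$.

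\smallskip
{\it Funnels.} Let $M\ge2$. An $M$-funnel at $y$ is a block of depth $O(\ln M)$ whose bottom conductances sum to at least $M\cC(y)$. Take $z=s$ and $\nu$ with $\nu s>1$. The cost and the number of bottom vertices are $O(M^g)$ for every $g>\ln\nu/\ln(\nu s)$, and with equality allowed under $(R_s)$. If $\ln(1/q_k)=O(k\ln k)$, we may instead give $y$ exactly $\lceil M/i\rceil$ children, at cost $O(M\ln M)$.

\smallskip
Blocks attached at distinct end vertices of a construction are independent, so their costs add. In the traps that use plugs, $S$ consists of all vertices of the construction except the bottom vertices of the plugs.

\medskip
\noindent{\it Proof of Theorem \ref{t:str}.} Let $t$ be large. We build a trap with $h=O(\ln t)$ and $\lambda=C/t$, using the test function $\ind_S$. Note that $\cE(\ind_S)$ is $1$ plus the sum of the bottom conductances of the plugs.

Suppose that $s>1$, and fix $s'\in(1,s)$. Take a path $e=x^0,\dots,x^\ell$ with $\ell:=\lceil\ln t/\ln s'\rceil$, such that $\nu(x^{j-1})=\nmin$ and $A(x^j)\ge s'$ for $1\le j\le\ell$. Then $M:=\cC(x^\ell)\ge t$, and a sibling of $x^j$ has conductance at most $CM(s')^{j-\ell}$. Attach a $(1/t)$-plug at $x^\ell$, and an $((s')^{(\ell-j)/2}/t)$-plug at each sibling of $x^j$. Then $\cE(\ind_S)\le CM/t$ and $\|\ind_S\|^2\ge M$. The costs of the plugs form a geometric series, so the total cost is $O(t^g)$, with $g$ as for a single plug.

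Suppose that $s<1$. Take a $t$-funnel at $e$, with $\nu=\nmax$ if $\nmax<\infty$ and with $\nu$ large otherwise. Attach a $(1/t)$-plug at each of its bottom vertices. If $M\ge t$ is the sum of the bottom conductances of the funnel, then $\cE(\ind_S)\le2M/t$ and $\|\ind_S\|^2\ge M$.

In both cases the cost is $O(t^g)$ for any prescribed $g>\gamma$. Lemma \ref{l:trap}, with $t=u^{1/(1+g)}$, gives $L_n(a)\le n^{d+o(1)}$.

Under the additional conditions of the theorem, the cost is $O(t^\gamma)$ if $\nmin\ge2$, and $O(t^\gamma\ln t)$ if $\nmin=1$. When $s<1$ and $\nmax=\infty$, we use here the one-generation funnel. Its degree is $O(t)$, so $S$ is still a trap with $h=\lceil C\ln t\rceil$. Lemma \ref{l:trap}, with $\delta=a-1/v$ and $t=u/\varphi(u)$, gives the second inequality in \eqref{sharp}. $\Box$

\medskip
\noindent{\it Proof of Theorem \ref{t:crit}.} Take an $h^2$-funnel at $e$, and let $M\ge h^2$ be the sum of its bottom conductances. At each bottom vertex, attach a $\nmin$-ary tree of depth $h$ with all marks at most $i\ee^\eps$. In each generation of these trees, the conductances sum to a number in $[M,M\ee^{h\eps}]$.

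Let $f=1$ on the funnel, and $f=\cos(\pi j/2h)$ at depth $j\le h$ in the attached trees. Then
$$\cE(f)\le1+M\ee^{h\eps}\frac{\pi^2}{8h},\qquad \|f\|_\cM^2\ge2M\sum_{j=0}^{h-1}\cos^2\frac{\pi j}{2h}\ge Mh .$$
The support of $f$ is thus a trap of depth $O(h)$, with $\lambda=\ee^{h\eps}\pi^2/(8h^2)+h^{-3}$. Taking $h$ large but fixed and $\eps=1/h$, Lemma \ref{l:trap} shows that $L_n(a)=o(n)$.

Now assume $(R_i)$. Take $h:=\lfloor(1-\delta)\ln n/\ln\nmin\rfloor$ and $\eps:=\eps_{\lfloor\delta h\rfloor}(i)$. The sequence $(\eps_j(i))$ is nonincreasing and summable, so $h\eps\to0$. The cost is at most $h^C\nmin^h(3/2)^{\delta h}\le n^{1-\delta^2+o(1)}$. By Lemma \ref{l:trap},
$$\limsup_{n\to\infty}\frac{(\ln n)^2}nL_n(a)\le\frac{\pi^2(\ln\nmin)^2}{8(1-\delta)^2}\Big(a-\frac1v+\delta\Big).$$
Let $\delta\to0$. $\Box$

\medskip
\noindent{\it Proof of Theorem \ref{t:one}.} Suppose that $i=\nmin=1$. Take a line $e=x^0,\dots,x^\ell$ of single children with marks at most $1+1/\ell$. The test function $f(x^j)=\min(j,\ell-j)$ shows that this is an $(\ell+1,C/\ell^2)$-trap. Taking $\ell$ large but fixed gives $L_n(a)=o(n)$, which suffices if $\kappa=\infty$. If $\kappa<\infty$, the cost is at most $\ell^{1+\kappa+o(1)}$, and we take $\ell=\lceil n^{1/(3+\kappa)}\rceil$.

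Suppose that $p<1=s$. Put $\ell:=\max(2,\lfloor t^{1-\gamma_1}\rfloor)$, so that $\ell\le\sqrt t$ for large $t$. Take a path $e=x^0,\dots,x^\ell$ with $\nu(x^{j-1})=\nmin$ and $A(x^j)\ge1-1/\ell$. Its conductances lie in $[1/4,1]$. Attach a $(t/\ell)$-funnel at $x^\ell$; its bottom conductances have sum $M\ge t/(4\ell)$. Attach $(1/t)$-plugs at the bottom vertices of the funnel and at the siblings of $x^1,\dots,x^\ell$.

On $S$, let $f(x):=j/\ell$, where $j$ is the largest index with $x^j\le x$. Then
$$\cE(f)\le\frac1\ell+\frac{C\ell+M}t\le\frac{CM}t,\qquad \|f\|^2\ge M .$$
So $S$ is a trap with $\lambda=C/t$ and $h=O(\ell+\ln t)$. The path costs at most $t^{\gamma+o(1)}$: indeed $(1-\gamma_1)(1+\kappa)\le\gamma$ if $\kappa<\infty$, and $\ell=2$ if $\kappa=\infty$. The funnel and the plugs cost at most $(\ell+t/\ell)t^{\gamma_0+o(1)}=t^{\gamma+o(1)}$. Apply Lemma \ref{l:trap} with $t=n^{1/(1+\gamma)}$. $\Box$

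\subsection{Proof of Theorem \ref{t:q}}

In each regime covered by the theorem, we know that $L_n(a)=o(n)$ for all $a>1/v$. Fix $a>1/v$ and a small $\delta>0$, and put $\Pi_n:=P^e_\omega(\tau_n>an,\,T_{\pa e}=\infty)$.

Let $n_j:=\lceil(1+\delta)^j\rceil$. For $n_{j-1}<n\le n_j$, the event $\{\tau_n>an\}$ is contained in $\{\tau_{n_j}>an_{j-1}\}$. By Markov's inequality and the Borel--Cantelli lemma, almost surely for large $j$ and all such $n$,
\begin{equation}\label{qup}
\Pi_n\le j^2\exp\big(-L_{n_j}(a/(1+2\delta))\big).
\end{equation}

For the other direction, let $k:=\lfloor\delta n\rfloor$, and for $|x|=k$ put $Y_x:=P^x_\omega(\tau_n>an,\,T_{\pa x}=\infty)$. Then $\Pi_n\ge\sum_x\cH_k(x)Y_x$ and $\sum_x\cH_k(x)\ge\beta(e)$. Given the first $k$ generations and their marks, the variables $Y_x\in[0,1]$ are i.i.d., with mean
$$y_n\ge c\exp\big(-L_{n-k}(a/(1-\delta))\big)=\ee^{-o(n)} .$$
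The conditional variance of $\sum_x\cH_k(x)Y_x$ is at most $y_n\max_x\cH_k(x)$. By Lemma \ref{l:harm} and Jensen's inequality, $\EQ[\max_x\cH_k(x)]\le\ee^{-ck}$. Chebyshev's inequality gives
$$\Q\big(\Pi_n<(\beta(e)-1/n)y_n\big)\le n^2\ee^{-ck}/y_n,$$
which is summable. So almost surely, for large $n$,
\begin{equation}\label{qlow}
\Pi_n\ge c\,\beta(e)\exp\big(-L_{n-k}(a/(1-\delta))\big).
\end{equation}

Divide \eqref{qup} and \eqref{qlow} by $\beta(e)>0$, and insert the annealed estimates. The factor $j^2=O((\ln n)^2)$ is negligible in every regime, including the polynomial one. Letting $\delta\to0$ along a sequence completes the proof. $\Box$

\begin{thebibliography}{99}

\bibitem{aid08} E. Aid\'ekon. Transient random walks in random environment on a Galton--Watson tree. {\it Probab. Theory Related Fields} 142 (2008), 525--559.

\bibitem{aid10} E. Aid\'ekon. Large deviations for transient random walks in random environment on a Galton--Watson tree. {\it Ann. Inst. H. Poincar\'e Probab. Statist.} 46 (2010), 159--189. arXiv:0811.0438.

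\bibitem{big} J. D. Biggins. Chernoff's theorem in the branching random walk. {\it J. Appl. Probab.} 14 (1977), 630--636.

\bibitem{dgpz} A. Dembo, N. Gantert, Y. Peres and O. Zeitouni. Large deviations for random walks on Galton--Watson trees: averaging and uncertainty. {\it Probab. Theory Related Fields} 122 (2002), 241--288.

\bibitem{dpz} A. Dembo, Y. Peres and O. Zeitouni. Tail estimates for one-dimensional random walk in random environment. {\it Comm. Math. Phys.} 181 (1996), 667--683.

\bibitem{gz} N. Gantert and O. Zeitouni. Quenched sub-exponential tail estimates for one-dimensional random walk in random environment. {\it Comm. Math. Phys.} 194 (1998), 177--190.

\bibitem{hmt} M. Heydenreich, P. M\"uller and S. Terveer. Return probability on Bienaym\'e--Galton--Watson trees and spectral asymptotics of sparse Erd\H{o}s--R\'enyi random graphs. arXiv:2603.00344 (2026).

\bibitem{lp92} R. Lyons and R. Pemantle. Random walk in a random environment and first-passage percolation on trees. {\it Ann. Probab.} 20 (1992), 125--136.

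\bibitem{piau} D. Piau. Th\'eor\`eme central limite fonctionnel pour une marche au hasard en environnement al\'eatoire. {\it Ann. Probab.} 26 (1998), 1016--1040.

\bibitem{pp} A. Pisztora and T. Povel. Large deviation principle for random walk in a quenched random environment in the low speed regime. {\it Ann. Probab.} 27 (1999), 1389--1413.

\bibitem{vir} B. Vir\'ag. Anchored expansion and random walk. {\it Geom. Funct. Anal.} 10 (2000), 1588--1605.

\bibitem{yil} A. Yilmaz. Equality of averaged and quenched large deviations for random walks in random environments in dimensions four and higher. {\it Probab. Theory Related Fields} 149 (2011), 463--491.

\end{thebibliography}

\end{document}
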